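\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Exact criteria for stable Fleming-Viot limits]{Exact sampling-rate criteria for long-time limits of stable Fleming-Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the Fleming-Viot process on $\R^d$ with $\alpha$-stable motion and sampling rate $1/\phi(t)$. A necessary and sufficient condition is given for $t^{d/\alpha}X_t$ to converge almost surely to its natural limit, a multiple of Lebesgue measure. It applies to every positive continuous $\phi$ and every initial distribution. For regularly growing $\phi$ the threshold is $t^{d/\alpha}\log t$ if $d>\alpha$, $t(\log t)^2$ if $d=\alpha$, $t(\log\log t)^2$ if $d=1<\alpha<2$, and $t\log\log t\,\log\log\log t$ for Brownian motion on the line. The earlier theorem of Kouritzin and L\^e requires growth faster than $t^{d/\alpha+2}$. Convergence in probability is also characterized, which answers a question of theirs.
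\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge1$, $\alpha\in(0,2]$, a probability measure $\mu$ on $\R^d$ and a continuous function $\phi:[0,\infty)\to(0,\infty)$. We study the Fleming-Viot process $X$ with mutation generator $A=-(-\Delta)^{\alpha/2}$ and sampling rate $g=1/\phi$. This is the continuous probability-measure-valued process such that, for $f$ in the domain of $A$,
\begin{equation}\label{MP}
X_t(f)-\mu(f)-\int_0^tX_s(Af)\,\dd s
\end{equation}
is a martingale, null at zero, with quadratic variation $\int_0^tg(s)\Var_{X_s}(f)\,\dd s$. Here $\Var_\nu(f)=\nu(f^2)-\nu(f)^2$. By work of Etheridge and March \cite{EM} and Perkins \cite{Pe}, $X$ describes the spatial distribution of a Dawson-Watanabe population conditioned to have size $\phi(t)$ at each time $t$.

Strong laws of large numbers for spatial branching populations go back to Watanabe \cite{Wat} and Asmussen and Hering \cite{AH}. For supercritical superprocesses they were obtained, among others, by Wang \cite{Wa} for Brownian motion, by Kouritzin and Ren \cite{KR} for stable motion, and by Eckhoff, Kyprianou and Winkel \cite{EKW} for a class of diffusions. These populations grow exponentially. Slower growth was taken up by Kouritzin and L\^e \cite{KL}. Write $\lambda$ for Lebesgue measure, $p_t$ for the transition density of $A$, and
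\[
\kappa=\frac d\alpha,\qquad \vartheta=p_1(0)=\frac1{(2\pi)^d}\int_{\R^d}e^{-|\theta|^\alpha}\dd\theta .
\]
Theorem 1.1 of \cite{KL} states that if $\mu$ has a finite moment of some positive order and
\begin{equation}\label{KLcond}
\int_0^\infty s^{\kappa+1+\eps_0}\frac{\dd s}{\phi(s)}<\infty\quad\text{for some }\eps_0>0,
\end{equation}
then almost surely $t^\kappa X_t\to\vartheta\lambda$ shallowly, that is, against continuous functions with Gaussian decay. In \cite[Section 1.2]{KL} the authors ask for weaker conditions giving convergence in probability. We know of no later improvement of \eqref{KLcond}, and of no earlier necessary condition. The present article determines exactly when each of the two modes of convergence holds.

\subsection{Statement of Main Results}

Put
\[
G(s,t)=\int_s^t\frac{\dd r}{\phi(r)},\qquad G_{m,k}=G(2^m,2^{m+k}),\qquad
\omega_k=\begin{cases}k&\text{if }\alpha<2,\\ 2^k&\text{if }\alpha=2.\end{cases}
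\]
The \emph{global condition} is
\begin{equation}\tag{G}\label{G}
\sum_{m\ge0}\sum_{k\ge1}\exp\Big\{-\eps\Big(\omega_k+\frac1{G_{m,k}}\Big)\Big\}<\infty\quad\text{for every }\eps>0 .
\end{equation}
For $n\ge1$ let $\Gamma_n$ be the continuous centered Gaussian process on $I_n=[2^n,2^{n+2}]$ with
\[
\EE\,\Gamma_n(t)\Gamma_n(t')=2^{n\kappa}\int_{2^n}^{t\wedge t'}(2+t+t'-2s)^{-\kappa}\frac{\dd s}{\phi(s)} .
\]
The \emph{local condition} is
\begin{equation}\tag{L}\label{L}
\sum_{n\ge1}\PP\Big(\sup_{I_n}|\Gamma_n|>\eps\Big)<\infty\quad\text{for every }\eps>0 .
\end{equation}
Both conditions involve only $d$, $\alpha$ and $\phi$. In all our results $\mu$ is arbitrary.

\begin{theorem}\label{thm:main}
\textup{(i)} If \eqref{G} and \eqref{L} hold, then with probability one
\begin{equation}\label{SLLN}
\lim_{t\to\infty}t^\kappa X_t(f)=\vartheta\lambda(f)
\end{equation}
for all continuous $f$ such that $|f|$ is dominated by an integrable, radially nonincreasing function. In particular $t^\kappa X_t\to\vartheta\lambda$ shallowly.

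\textup{(ii)} If \eqref{G} or \eqref{L} fails, then the event that $t^\kappa X_t\to\vartheta\lambda$ vaguely has probability zero.
\end{theorem}

In case (i) we say that \emph{the strong law holds}. Our second result puts the criterion in elementary form in the main cases. Let
\[
\phi_*(t)=\begin{cases}
t\,\log\log t\,\log\log\log t&\text{if }d=1,\ \alpha=2,\\
t\,(\log\log t)^2&\text{if }d=1<\alpha<2,\\
t\,(\log t)^2&\text{if }d=\alpha,\\
t^{d/\alpha}\log t&\text{if }d>\alpha .
\end{cases}
\]

\begin{theorem}\label{thm:explicit}
\textup{(a)} The strong law holds if $\int_0^\infty s^\kappa\phi(s)^{-1}\dd s<\infty$. The weight $s^\kappa$ cannot be replaced by any continuous $\chi\ge0$ with $\liminf_{s\to\infty}\chi(s)/s^\kappa=0$.

\textup{(b)} If $d>\alpha$, the strong law holds if and only if
\begin{equation}\label{high}
\sum_{j\ge1}\exp\Big\{-\frac{\eps}{j^\kappa G(j,j+1)}\Big\}<\infty\quad\text{for every }\eps>0 .
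\end{equation}

\textup{(c)} Suppose that $\phi(t)/t$ is eventually nondecreasing, or that $d\ge\alpha$ and $\phi$ is eventually nondecreasing. Then the strong law holds if and only if $\phi(t)/\phi_*(t)\to\infty$.
\end{theorem}

Part (a) alone contains \cite[Theorem 1.1]{KL}: it removes the moment assumption and the factor $s^{1+\eps_0}$ from \eqref{KLcond}. The third result answers the question on convergence in probability.

\begin{theorem}\label{thm:weak}
The limit \eqref{SLLN} holds in $L^2$ for every bounded integrable Borel function $f$ if
\begin{equation}\tag{W}\label{W}
\lim_{t\to\infty}t^\kappa\int_{t/2}^t(1+t-s)^{-\kappa}\frac{\dd s}{\phi(s)}=0 .
\end{equation}
Conversely, if \eqref{SLLN} holds in probability for one nonnegative, nonzero $f\in C_c(\R^d)$, then \eqref{W} holds.
\end{theorem}

For nondecreasing $\phi$, condition \eqref{W} says that $\phi(t)$ is of larger order than $t$, $t\log t$ or $t^{d/\alpha}$, according as $d<\alpha$, $d=\alpha$ or $d>\alpha$. So in every dimension, a function $\phi$ that equals $\phi_*$ for large $t$ gives convergence in probability without almost sure convergence. For $\phi(t)=1+t^N$, both laws hold exactly when $N>\max(1,d/\alpha)$, whereas \eqref{KLcond} requires $N>d/\alpha+2$.

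Condition \eqref{G} has a meaning of its own. Let $\bar X_t$ be the image of $X_t$ under $x\mapsto t^{-1/\alpha}x$.

\begin{theorem}\label{thm:global}
The probability that $\bar X_t$ converges weakly to $p_1(x)\,\dd x$ as $t\to\infty$ is one if \eqref{G} holds, and zero otherwise.
\end{theorem}

\begin{remark}
We neither use nor extend the higher order expansion in \cite[Theorem 1.2]{KL}. As stated in the arXiv version, it needs further terms when $N\ge2$. Its coefficient of $t^{-2/\alpha}$ is a nonzero multiple of $\int f(y)|y|^2\dd y$ that does not depend on $\mu$. However, $X(f)$ started from $\delta_z$ has the law of $X(f(\cdot+z))$ started from $\delta_0$.
\end{remark}

\subsection{Explanation of the Sampling Rate Conditions}

This subsection is heuristic and is not used in the proofs. There are two ways in which the strong law can fail.

The first is local. While $X_s$ is close to $\vartheta s^{-\kappa}\lambda$, the sampling noise resembles space-time white noise of intensity $s^{-\kappa}g(s)$. Making this replacement in $t^\kappa X_t(p_1)$ produces $\Gamma_n$, up to bounded factors. For regular $\phi$ this process decorrelates in bounded time if $d>\alpha$, and is logarithmically correlated if $d=\alpha$. That explains the last two lines in the definition of $\phi_*$.

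For $d<\alpha$, the Gaussian picture predicts the threshold $t\log\log t$, which is wrong. A single lineage can reach distance $Rt^{1/\alpha}$ by time $2^{-k}t$, at an exponential cost of order $\omega_k$. Its descendants can then take over a fixed fraction of the population by time $t$, at a cost of order $1/G(2^{-k}t,t)$. Condition \eqref{G} says that this happens only finitely often. If $\psi(t)=\phi(t)/t$ varies slowly, the smallest total cost is of order $\sqrt\psi$ when $\alpha<2$ and $\psi/\log\psi$ when $\alpha=2$. Comparing with $\log\log t$ gives the first two lines of $\phi_*$.

As in \cite{AH} and \cite{KL}, our proofs compare $X_t(f)$ with its conditional mean at an earlier time. In place of second moment bounds we use generic chaining \cite{Ta,Di}, a martingale form of the Sudakov-Fernique inequality, and the moment duality of Dawson and Hochberg \cite{DH}. Series such as \eqref{high} are familiar from Prokhorov's criterion \cite{Pr} for independent summands.

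\subsection{Article Outline}

Section \ref{sec:FV} collects the martingale and Gaussian tools. Theorems \ref{thm:global}, \ref{thm:weak} and \ref{thm:main} are proved, in that order, in Section \ref{sec:stable}. Section \ref{sec:explicit} deduces Theorem \ref{thm:explicit}.

\section{Fleming-Viot processes}\label{sec:FV}

Let $(\cF_t)$ be the usual augmentation of the filtration of $X$. Let $T_t$ be the stable semigroup, $\xi$ the stable process started at $0$, and $B_R$ the closed ball of radius $R$ about the origin. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are positive and deterministic. They may depend on fixed parameters and test functions, but never on time variables or summation indices.

\subsection{Martingales and moments}

The martingale problem \eqref{MP} is well posed, also for other Feller motions on locally compact spaces \cite[Theorem 2]{Pe}. By the Green function representation \cite[Section 2.2]{KL}, for bounded Borel $f$ the process $X_s(T_{t-s}f)$, $0\le s\le t$, is a continuous martingale. Moreover, for $s<t\wedge t'$,
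\begin{equation}\label{bracket}
\dd\big\langle X_\cdot(T_{t-\cdot}f),X_\cdot(T_{t'-\cdot}h)\big\rangle_s=g(s)\Cov_{X_s}(T_{t-s}f,T_{t'-s}h)\,\dd s .
\end{equation}
In particular $\EE X_t(f)=\mu(T_tf)$.

We shall also use the moment duality
\begin{equation}\label{dual}
\EE\Big[\prod_{i=1}^jX_t(h_i)\,\Big|\,\cF_s\Big]=\EE\Big[\prod_{i=1}^jh_i(x_i)\,\Big|\,X_s\Big].
\end{equation}
The points $x_i$ are constructed as follows. Run $j$ lineages backwards from time $t$ to time $s$, each pair merging at rate $g(r)$ at time $r$. Give the roots of the resulting forest independent positions with law $X_s$. Attach independent stable increments to the edges, and let $x_1,\dots,x_j$ be the positions of the leaves. For constant $g$ this goes back to \cite{DH}. In general it follows by induction on $j$, on applying It\^o's formula and \eqref{bracket} to $r\mapsto e^{-\binom j2G(r,t)}\prod_iX_r(T_{t-r}h_i)$.

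Three standard martingale facts will be used.
\begin{itemize}
\item The exponential inequality: a continuous martingale $M$ with $M_0=0$ and $\langle M\rangle\le v$ satisfies $\PP(\sup|M|>x)\le2e^{-x^2/(2v)}$.
\item L\'evy's Borel-Cantelli lemma: if $s_1<t_1\le s_2<t_2\le\cdots$, $E_i\in\cF_{t_i}$ and $\sum_i\PP(E_i\mid\cF_{s_i})=\infty$ a.s., then a.s.\ infinitely many $E_i$ occur.
\item Hunt's lemma: if $\zeta\ge0$ is a bounded continuous adapted process, then a.s.\ $\EE[\sup_{t\ge s}\zeta_t\mid\cF_s]\to\limsup_{t\to\infty}\zeta_t$ as $s\to\infty$ through the rationals.
\end{itemize}

\subsection{Comparison with Gaussian processes}

Upper bounds will come from the following statement. It combines \cite[Theorem 3.2]{Di} with Talagrand's majorizing measure theorem \cite{Ta}.

\begin{lemma}\label{lem:chain}
Let $Y$ and $\Gamma$ be continuous processes on a compact interval, both zero at its left endpoint, with $\Gamma$ centered Gaussian. Suppose that
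\[
\PP\big(|Y_t-Y_{t'}|>x\|\Gamma(t)-\Gamma(t')\|_{L^2}\big)\le2e^{-x^2}\quad\text{for all }t,t'\text{ and }x>0 .
\]
Then, with a universal constant $C$,
\[
\PP\Big(\sup|Y|>C\big(\EE\sup\Gamma+x\sup_t\|\Gamma(t)\|_{L^2}\big)\Big)\le e^{-x^2/2}\quad\text{for }x\ge1 .
\]
\end{lemma}

Lower bounds will come from the next lemma. Comparison of a continuous martingale with a Gaussian one through It\^o's formula appears in Shamov \cite[Appendix]{Sh}, and the smoothing of the maximum is that of Chatterjee \cite{Ch}. We need a version in which the brackets are ordered only on an event.

\begin{lemma}\label{lem:SF}
Let $M$ and $Y$ be continuous $\R^J$-valued martingales on $[s_0,s_1]$, zero at $s_0$. Assume that the brackets of $Y$ are deterministic and piecewise $C^1$. Let $E$ be the event that, on all of $[s_0,s_1]$ and for all $i,j$,
\begin{equation}\label{SFcond}
|M^i|\le\delta\quad\text{and}\quad \langle M^i-M^j\rangle-\langle Y^i-Y^j\rangle\text{ is nondecreasing}.
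\end{equation}
Then $\PP(E)\,\EE\max_iY^i_{s_1}\le\delta$.
\end{lemma}

\begin{proof}
Let $F(x)=L^{-1}\log\sum_ie^{Lx_i}$ and $u(s,x)=\EE F(x+Y_{s_1}-Y_s)$. The spatial derivatives of $u$ are bounded, $u_{ij}\le0$ for $i\ne j$, and $\sum_ju_{ij}=0$. By It\^o's formula and the backward equation for $u$, the finite variation part of $u(s,M_s)$ is
\[
\frac14\sum_{i\ne j}\int|u_{ij}(s,M_s)|\,\dd\big(\langle M^i-M^j\rangle_s-\langle Y^i-Y^j\rangle_s\big).
\]
Let $\tau$ be the largest $s\le s_1$ such that \eqref{SFcond} holds on $[s_0,s]$. It is a stopping time of the right-continuous filtration, so
\[
u(s_0,0)\le\EE u(\tau,M_\tau)\le\delta+\EE u(\tau,0).
\]
Since $F$ is convex, $u(\tau,0)\le u(s_0,0)$. On $E$ we have $u(\tau,0)=F(0)=L^{-1}\log J$. Hence $\PP(E)u(s_0,0)\le\delta+L^{-1}\log J$. Now use $F(x)\ge\max_ix_i$ and let $L\to\infty$.
\end{proof}

We also use the Borell-TIS and Sudakov-Fernique inequalities, Dudley's entropy bound and Sudakov's minoration in their textbook forms \cite{AT,LT}.

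\section{Stable Fleming-Viot processes}\label{sec:stable}

\subsection{The stable semigroup}

The density $p_t(x)=t^{-\kappa}p_1(t^{-1/\alpha}x)$ is positive and radially decreasing. Consequently $p_a\le(b/a)^\kappa p_b$ for $a\le b$. If $\alpha<2$, then $p_1(x)\asymp(1+|x|)^{-d-\alpha}$ by \cite{BG}.

Given a function $f$ and times $s$ and $t\le t'$, we write $a=1+t-s$, $b=1+t'-s$, and
\begin{align*}
h_{s,t,t'}&=\one_{\{s<t\}}T_{t-s}f-\one_{\{s<t'\}}T_{t'-s}f,\\
q(s,t,t')&=\one_{\{s<t\}}\,a^{-\kappa}(1-a/b)^2+\one_{\{t\le s<t'\}}\,b^{-\kappa}.
\end{align*}
Note that $\int_a^br^{-1-\gamma}\dd r\asymp a^{-\gamma}(1-a/b)$ for each fixed $\gamma>0$ and $0<a\le b$.

\begin{lemma}\label{lem:T}
Let $f\in C_c^\infty(\R^d)$ or $f=p_1$.

\textup{(i)} For $u\ge0$ we have $|T_uf|\lesssim p_{1+u}$ and $|\partial_uT_uf|\lesssim(1+u)^{-1}p_{2+2u}$. The first bound holds for all $f\in C_c(\R^d)$.

\textup{(ii)} If a measure $\nu$ satisfies $\nu(p_r)\le D$ for all $r\ge1$, then $\nu(h_{s,t,t'}^2)\lesssim D\,q(s,t,t')$, with a constant independent of $\nu$ and $D$.

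\textup{(iii)} If $f=p_1$, then $\lambda(h_{s,t,t'}^2)\asymp q(s,t,t')$.
\end{lemma}

\begin{proof}
(i) The first bound follows from $|f|\lesssim p_1$. By scaling, $u\,\partial_up_u=-\kappa p_u-\alpha^{-1}x\cdot\nabla p_u$. By subordination, $p_u$ is a mixture of isotropic Gaussian densities $\gamma_v$ of variance $v$, and $p_{2u}$ is the same mixture of the densities $\gamma_{2^{2/\alpha}v}$. Since $|x\cdot\nabla\gamma_v|\lesssim\gamma_{2^{2/\alpha}v}$ uniformly in $v$, we get $|\partial_up_u|\lesssim u^{-1}p_{2u}$. This proves the second bound for $f=p_1$, and by convolution for $f\in C_c^\infty$ and $u\ge1$. For $u\le1$ use $\partial_uT_uf=T_uAf$ and $|Af|\lesssim p_1$.

(ii) We have $\nu(p_r^2)\le\vartheta Dr^{-\kappa}$ for $r\ge1$, which settles the case $t\le s<t'$. For $s<t$, part (i) and Minkowski's inequality give $\|h_{s,t,t'}\|_{L^2(\nu)}\lesssim\sqrt D\int_a^br^{-1-\kappa/2}\dd r$.

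(iii) We have $\lambda(p_ap_b)=\vartheta(a+b)^{-\kappa}$. Hence $\lambda(p_b^2)\asymp b^{-\kappa}$ and
\[
\lambda\big((p_a-p_b)^2\big)=\vartheta\kappa(\kappa+1)\int_a^b\!\!\int_a^b(x+y)^{-\kappa-2}\dd x\,\dd y\asymp a^{-\kappa}(1-a/b)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bump}
Let $f=f_0*f_0$, where $f_0\in C_c^\infty(\R^d)$ is an even probability density. There are $c_1,R_1>0$ and $\eta\in(0,1]$ with the following property. For every $u\ge0$, both $H=(1+u)^\kappa T_uf$ and $H=-(1+u)^{\kappa+1}\partial_uT_uf$ satisfy
\[
H(x)\ge2c_1\ \text{ for }|x|\le\eta(1+u)^{1/\alpha},\qquad H(y)\le c_1\ \text{ for }|y|\ge R_1(1+u)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
The Fourier transform $\hat f$ is a nonnegative Schwartz function with $\hat f(0)=1$. Therefore $\int|\theta|^\gamma e^{-u|\theta|^\alpha}\hat f(\theta)\dd\theta\asymp(1+u)^{-\kappa-\gamma/\alpha}$ for each $\gamma\ge0$. Fourier inversion gives $H(0)\gtrsim1$ and $\|\nabla H\|_\infty\lesssim(1+u)^{-1/\alpha}$, which proves the first inequality. The second follows from Lemma \ref{lem:T}(i).
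\end{proof}

We record one more elementary bound. Suppose that $\nu(B_R)\le D\lambda(B_R)$ for all $R\ge1$. Let $F\ge0$ be radially nonincreasing, with value $F(R)$ at radius $R$. Integrating over level sets gives
\begin{equation}\label{layer}
\nu(F\one_{B_R^c})\le\nu(F\wedge F(R))\le D\,\lambda(F\wedge F(R))\qquad(R\ge1).
\end{equation}

Now let $W$ be a space-time white noise. For $s,t\in I_n$ define
\[
\Gamma^{n,t}_s=\vartheta^{-1/2}2^{n\kappa/2}\int_{2^n}^{s\wedge t}\!\!\int_{\R^d}p_{1+t-r}(x)\sqrt{g(r)}\,W(\dd r,\dd x).
\]
These are Gaussian martingales in $s$, and we may take $\Gamma_n(t)=\Gamma^{n,t}_{2^{n+2}}$. By Lemma \ref{lem:T}(iii),
\begin{equation}\label{Gbracket}
\dd\langle\Gamma^{n,t}-\Gamma^{n,t'}\rangle_s\asymp2^{n\kappa}q(s,t,t')g(s)\,\dd s,
\end{equation}
and so
\begin{equation}\label{metric}
\rho_n(t,t')^2:=\EE(\Gamma_n(t)-\Gamma_n(t'))^2\asymp2^{n\kappa}\int_{I_n}q(s,t,t')g(s)\,\dd s .
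\end{equation}
For fixed $n$ this is $O(|t-t'|)$, so $\Gamma_n$ does have a continuous version. Put
\[
\beta_n=\EE\sup_{I_n}\Gamma_n,\qquad\sigma_n^2=\max_{t\in I_n}\EE\,\Gamma_n(t)^2 .
\]
Then \eqref{L} is equivalent to
\begin{equation}\label{L2}
\beta_n\to0\quad\text{and}\quad\sum_ne^{-\eps/\sigma_n^2}<\infty\ \text{ for every }\eps>0 .
\end{equation}
Indeed, \eqref{L2} implies \eqref{L} by the Borell-TIS inequality. Conversely, assume \eqref{L}. The Gaussian tail at a point of maximal variance shows that the series converge, so $\sigma_n\to0$. Then both $\sup\Gamma_n$ and $\sup\Gamma_n-\beta_n$ tend to zero in probability, and hence $\beta_n\to0$.

\subsection{The global limit theorem}

\begin{proposition}\label{prop:Gsuff}
If \eqref{G} holds, then almost surely $\bar X_t\to p_1(x)\,\dd x$ weakly.
\end{proposition}

\begin{proof}
\emph{Step 1. The case $\mu=\delta_0$.} Fix $\theta\in\R^d$ and $\delta>0$, and write $\mathrm e_\theta(x)=e^{i\theta\cdot x}$. The process
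\[
Z^n_s=e^{s2^{-n}|\theta|^\alpha}X_s(\mathrm e_{2^{-n/\alpha}\theta}),\qquad0\le s\le2^n,
\]
is a martingale. The brackets of its real and imaginary parts have densities at most $e^{2|\theta|^\alpha}g$. For $1\le k\le n$, the exponential inequality gives
\[
\PP\Big(\sup_{2^{n-k}\le s\le2^n}|Z^n_s-Z^n_{2^{n-k}}|>\delta\Big)\le4e^{-c/G_{n-k,k}} .
\]
Also, for any $\eta>0$,
\[
|Z^n_{2^{n-k}}-1|\le\big(e^{2^{-k}|\theta|^\alpha}-1\big)+\eta|\theta|+2X_{2^{n-k}}\big(|x|>\eta2^{n/\alpha}\big).
\]
For small $\eta$ and all large $k$, the first two terms add up to at most $\delta/2$. The third has mean $2\PP(|\xi_1|>\eta2^{k/\alpha})\le Ce^{-c\omega_k}$. We apply Markov's inequality, enlarging $C$ to cover small $k$, and obtain
\begin{equation}\label{pin}
\pi_n:=\PP\Big(\sup_{2^{n-1}\le s\le2^n}|Z^n_s-1|>2\delta\Big)\le C\exp\Big\{-c\min\Big(\omega_k,\frac1{G_{n-k,k}}\Big)\Big\}
\end{equation}
for all $1\le k\le n$.

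Let $k$ be the least index in $\{1,\dots,n\}$ with $\omega_k\ge1/G_{n-k,k}$. If there is none, then \eqref{pin} with index $n$ gives $\pi_n\le Ce^{-c\omega_n}$. If $k\ge2$, then \eqref{pin} with index $k-1$, together with $\omega_{k-1}\ge\omega_k/2$, gives
\[
\pi_n\le Ce^{-c\omega_k/2}\le C\exp\Big\{-\frac c4\Big(\omega_k+\frac1{G_{n-k,k}}\Big)\Big\}.
\]
For $k=1$ the same bound holds after enlarging $C$. Thus \eqref{G} implies $\sum_n\pi_n<\infty$.

By the Borel-Cantelli lemma and Fubini's theorem, almost surely $\sup_{2^{n-1}\le s\le2^n}|Z^n_s-1|\to0$ for almost every $\theta$. Fix such an outcome. Any sequence of times tending to infinity has a subsequence $t_i=u_i2^{n_i}$ with $u_i\in[\frac12,1]$ and $u_i\to u$. The images of $X_{t_i}$ under $x\mapsto2^{-n_i/\alpha}x$ have characteristic functions converging almost everywhere to $e^{-u|\theta|^\alpha}$. These measures therefore converge to $p_u(x)\,\dd x$ against Schwartz functions, and hence weakly. It follows that $\bar X_{t_i}\to p_1(x)\,\dd x$.

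\emph{Step 2. General $\mu$.} Let $\tilde X$ be the Fleming-Viot process on pairs $(z,y)\in\R^d\times\R^d$, with rate $g$ and initial value $\mu\otimes\delta_0$, in which $z$ stays fixed and $y$ performs the stable motion. Its images under $(z,y)\mapsto z+y$ and $(z,y)\mapsto y$ solve \eqref{MP} with initial values $\mu$ and $\delta_0$. After rescaling, their integrals of a bounded Lipschitz function differ by at most $C(Rt^{-1/\alpha}+\tilde X_t(|z|>R))$, for any $R$. The process $\tilde X_t(|z|>R)$ is a nonnegative martingale with mean $\mu(B_R^c)$. By Doob's inequality, its supremum over $t$ decreases to zero a.s.\ as $R\to\infty$. So Step 1 gives the result.
\end{proof}

For the converse we consider the events
\[
E(t;R,\delta)=\big\{X_t(|x|>Rt^{1/\alpha})>\delta\big\}.
\]

\begin{lemma}\label{lem:escape}
Let $0<\delta\le1/200$, $R>0$ and $0<2s<t$. Put $w=\PP(\xi^{(1)}_s>Rt^{1/\alpha})$, where $\xi^{(1)}$ is the first coordinate of $\xi$. Then
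\[
\PP\big(E(t;R,\delta)\mid\cF_s\big)\ge\delta^{\,1+\log(1/w)+200\delta/G(2s,t)} .
\]
\end{lemma}

\begin{proof}
Let $\eta=200\delta$, $j=\lceil\log(1/w)+\eta/G(2s,t)\rceil$ and $Y=X_t(|x|>Rt^{1/\alpha})$. We bound $\EE[Y^j\mid\cF_s]$ from below using \eqref{dual}.

On the clock $G$, the waiting times between mergers are independent exponential variables with rates $\binom i2$, $2\le i\le j$. If their sum is less than $\eta/j\le G(2s,t)$, then all $j$ lineages merge within $(2s,t]$. Bounding the joint density from below on a simplex, we see that this has probability at least
\[
\prod_{i=2}^j\binom i2\cdot e^{-\binom j2\eta/j}\,\frac{(\eta/j)^{j-1}}{(j-1)!}
=j!\Big(\frac{\eta e^{-\eta/2}}{2j}\Big)^{j-1}\ge\Big(\frac\eta9\Big)^j.
\]
Here we used $j!\ge(j/e)^{j-1}$ and $2e^{3/2}<9$.

On that event the tree consists of a segment over $[s,2s]$ and $2j-1$ further edges. By symmetry, suppose that the root has nonnegative first coordinate. With probability $w2^{-(2j-1)}$, the first coordinate increases by more than $Rt^{1/\alpha}$ over $[s,2s]$ and has a nonnegative increment over every other edge. All leaves then lie outside $B_{Rt^{1/\alpha}}$. As $w\ge e^{-j}$ and $36e<100$,
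\[
\EE[Y^j\mid\cF_s]\ge w(\eta/36)^j\ge(\eta/100)^j=(2\delta)^j .
\]
Since $Y\le1$, we conclude that $\PP(Y>\delta\mid\cF_s)\ge(2\delta)^j-\delta^j\ge\delta^j$.
\end{proof}

\begin{proposition}\label{prop:Gnec}
Suppose that for every $\delta\in(0,1)$ there is $R>0$ such that, with positive probability, only finitely many of the events $E(2^n;R,\delta)$ occur. Then \eqref{G} holds.
\end{proposition}

\begin{proof}
Put $S_k(\eps)=\sum_{m\ge0}e^{-\eps/G_{m,k}}\in(0,\infty]$. This is nondecreasing in $k$ and nonincreasing in $\eps$.

\emph{Step 1. A growth bound.} Fix $\delta\le1/200$ and the corresponding $R$. Let
\[
\ell=\log(1/\delta),\qquad\eps_\delta=200\delta\ell,\qquad r_k=\delta\,\PP\big(\xi_1^{(1)}>R2^{(k+1)/\alpha}\big)^\ell .
\]
Lemma \ref{lem:escape} gives
\begin{equation}\label{lowerBC}
\PP\big(E(2^{m+k};R,\delta)\mid\cF_{2^{m-1}}\big)\ge r_ke^{-\eps_\delta/G_{m,k}} .
\end{equation}
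We claim that $r_kS_k(\eps_\delta)\le3(k+1)$ for all large $k$.

Suppose not. Since $r_k\to0$, for any $m_0$ there is $k$ with $r_kS_k(\eps_\delta)>3(k+1)$ and $r_km_0\le1$. Hence there are finitely many integers $m\ge m_0$, all congruent modulo $k+1$, for which the right sides of \eqref{lowerBC} add up to at least $1$. The corresponding intervals $(2^{m-1},2^{m+k}]$ are disjoint. Repeat this with $m_0$ beyond all intervals chosen so far. We obtain an increasing sequence of disjoint intervals along which the right sides of \eqref{lowerBC} have infinite sum. L\'evy's Borel-Cantelli lemma now contradicts the hypothesis, and the claim follows.

The tail of $\xi^{(1)}_1$ gives $\log(1/r_k)\le\ell k+O(1)$ if $\alpha<2$, and $\log(1/r_k)=O(2^k)$ if $\alpha=2$. Thus every $S_k(\eps_\delta)$ is finite, and
\begin{equation}\label{growth}
\limsup_k\frac{\log S_k(\eps_\delta)}{k}\le\ell\quad(\alpha<2),\qquad
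\limsup_k\frac{\log S_k(\eps_\delta)}{2^k}<\infty\quad(\alpha=2).
\end{equation}

\emph{Step 2. Improving the bound.} For an integer $J\ge1$ we have $G_{m,Jk}\le J\max_{0\le i<J}G_{m+ik,k}$. Therefore $S_{Jk}(\eps)\le JS_k(\eps/J)$. Given $\eps>0$, take $\delta=J^{-2}$, with $J$ so large that $\delta\le1/200$ and $\eps_\delta\le\eps/J$. Then
\[
S_k(\eps)\le JS_{\lceil k/J\rceil}(\eps_\delta)<\infty.
\]
By \eqref{growth}, $\limsup_k\omega_k^{-1}\log S_k(\eps)\le2J^{-1}\log J$ in both cases. This is smaller than $\eps$, so $\sum_ke^{-\eps\omega_k}S_k(\eps)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Proposition \ref{prop:Gsuff} is the first assertion. If $\bar X_t\to p_1(x)\,\dd x$ with positive probability, then Proposition \ref{prop:Gnec} applies with any $R$ for which $\PP(|\xi_1|>R)<\delta$.
\end{proof}

\subsection{Convergence in probability}

For a bounded integrable $f\ge0$ with $\lambda(f)=1$, put
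\[
N^t_s=t^\kappa X_s(T_{t-s}f),\qquad V_t(\dd s)=t^\kappa(1+t-s)^{-\kappa}g(s)\,\dd s\qquad(0\le s\le t).
\]
Condition \eqref{W} says that $V_t[t/2,t]\to0$. Since $\|T_uf\|_\infty\lesssim(1+u)^{-\kappa}$, formula \eqref{bracket} gives
\begin{equation}\label{selfbound}
\dd\langle N^t\rangle_s\lesssim N^t_s\,V_t(\dd s),\qquad
\EE\big[(N^t_t-N^t_s)^2\mid\cF_s\big]\lesssim V_t[s,t]\,N^t_s .
\end{equation}
The mean $\EE N^t_s=\iint p_1(t^{-1/\alpha}(x-y))f(y)\,\dd y\,\mu(\dd x)$ is at most $\vartheta$, and tends to $\vartheta$ as $t\to\infty$.

\begin{lemma}\label{lem:tight}
Suppose also that $f\in C_c(\R^d)$. For every $\delta\in(0,1)$ there are $L>1$ and $R>0$ such that, for $s\ge1$,
\[
\frac{\vartheta\delta}4\,\one_{E(s;R,\delta)}\le\EE\big[(\vartheta-N^{Ls}_{Ls})^+\mid\cF_s\big].
\]
\end{lemma}

\begin{proof}
Choose $L$ with $(\frac L{L-1})^\kappa(1-\frac\delta2)\le1-\frac\delta4$. The function $T_{(L-1)s}f$ is at most $\vartheta((L-1)s)^{-\kappa}$. If $R$ is large, it is at most half of that outside $B_{Rs^{1/\alpha}}$, for all $s\ge1$. Thus $N^{Ls}_s\le\vartheta(1-\delta/4)$ on $E(s;R,\delta)$. Now apply Jensen's inequality to the martingale $N^{Ls}$.
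\end{proof}

For use in Theorem \ref{thm:main}(ii), we prove that \eqref{W} is necessary even for convergence on an event of positive probability.

\begin{proposition}\label{prop:Wnec}
Let $f\in C_c(\R^d)$ be nonnegative with $\lambda(f)=1$, and let $\Omega_\infty\in\cF_\infty$ have positive probability. If $(N^t_t-\vartheta)\one_{\Omega_\infty}\to0$ in probability, then \eqref{W} holds.
\end{proposition}

\begin{proof}
Choose $\Omega_s\in\cF_s$ with $\PP(\Omega_s\triangle\Omega_\infty)\to0$ as $s\to\infty$.

\emph{Step 1. $G(t/2,t)\to0$.} Take $\delta=1/200$ and $R$ from Lemma \ref{lem:tight}. Integrating that lemma over $\Omega_s$ gives $\PP(\Omega_s\cap E(s;R,\delta))\to0$. Hence $\PP(\Omega_{t/4}\cap E(t;R,\delta))\to0$ as well. By Lemma \ref{lem:escape} with $s=t/4$, the last probability is at least $c\,\PP(\Omega_{t/4})\,\delta^{1/G(t/2,t)}$. So $G(t/2,t)\to0$.

Suppose now that \eqref{W} fails. Then there are $v>0$, a sequence of times $t\to\infty$, and $r=r(t)\in[t/2,t]$ with $V_t[r,t]=v$. Limits below are taken along this sequence, and we write $N=N^t$.

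\emph{Step 2. On $\Omega_r$, the martingale $N$ is nearly constant on $[r,t]$.} Let $U=\one_{\Omega_r}$ if $N_r\le\vartheta$, and $U=-\one_{\Omega_r}$ otherwise. The variable $U(N_t-N_r)$ has mean zero, and it is bounded in $L^2$ by \eqref{selfbound}. Its negative part is at most $\one_{\Omega_r}|N_t-\vartheta|$. The negative part thus tends to zero in probability, and hence in $L^1$. It follows that $\EE[\one_{\Omega_r}|N_t-N_r|]\to0$. By Doob's inequality, the continuous martingale $\one_{\Omega_r}(N_s-N_r)$, $s\in[r,t]$, tends to zero uniformly in probability. So does its bracket. Therefore
\begin{equation}\label{flat}
\one_{\Omega_r}\Big(\sup_{r\le s\le t}|N_s-\vartheta|+\langle N\rangle_t-\langle N\rangle_r\Big)\to0\quad\text{in probability}.
\end{equation}

\emph{Step 3. A lower bound on the bracket.} Fix $\eta>0$. Let $h=T_{t-s}f$, $a=1+t-s$ and $Q_s=t^\kappa X_s(h\wedge\eta a^{-\kappa})$. Since $h\le Cp_a$ and $s\ge t/2$,
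\[
\EE Q_s\le t^\kappa\vartheta s^{-\kappa}\lambda(Cp_a\wedge\eta a^{-\kappa})\le2^\kappa\vartheta\,\lambda(Cp_1\wedge\eta),
\]
with $C$ independent of $\eta$. We use \eqref{bracket} and the inequality $h^2\ge y(h-h\wedge y)$ with $y=\eta a^{-\kappa}$. This gives
\[
\dd\langle N\rangle_s\ge\eta(N_s-Q_s)V_t(\dd s)-N_s^2g(s)\,\dd s .
\]
By Step 1 and \eqref{flat}, $\one_{\Omega_r}(\vartheta v-\int_r^tQ_sV_t(\dd s))^+\to0$ in probability. Taking expectations yields $\PP(\Omega_\infty)\le2^\kappa\lambda(Cp_1\wedge\eta)$. The right side tends to zero with $\eta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Necessity follows from Proposition \ref{prop:Wnec}. Assume \eqref{W}. For $t\ge2$ we have $G(t/2,t)\le V_t[t/2,t]\to0$. Hence, for each $\eta\in(0,\frac12)$,
\begin{equation}\label{Veta}
V_t[\eta t,t]\le V_t[t/2,t]+2^\kappa G(\eta t,t/2)\to0 .
\end{equation}
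By linearity we may take $f\ge0$ with $\lambda(f)=1$. Then $N^t_{\eta t}\le\vartheta(1-\eta)^{-\kappa}$. By \eqref{selfbound} and \eqref{Veta}, $\limsup_t\EE(N^t_t)^2\le\vartheta^2(1-\eta)^{-\kappa}$. Since $\eta$ is arbitrary and $\EE N^t_t\to\vartheta$, we get $N^t_t\to\vartheta$ in $L^2$.
\end{proof}

\subsection{Almost sure convergence}

For $f\in C_c^\infty(\R^d)$ or $f=p_1$, and $s,t\in I_n$, define
\[
M^{n,t}_s=2^{n\kappa}\big[X_{s\wedge t}(T_{t-s\wedge t}f)-X_{2^n}(T_{t-2^n}f)\big].
\]
This is a martingale in $s$, it is jointly continuous in $(s,t)$, and $M^{n,2^n}=0$. By \eqref{bracket},
\begin{equation}\label{Mbracket}
\dd\langle M^{n,t}-M^{n,t'}\rangle_s=2^{2n\kappa}\Var_{X_s}(h_{s,t,t'})\,g(s)\,\dd s .
\end{equation}
The two halves of Theorem \ref{thm:main} come from comparing \eqref{Mbracket} with \eqref{Gbracket}, from above and from below.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
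\emph{Step 1. Chaining up to a stopping time.} Let
\[
D_s=s^\kappa\sup_{r\ge1}X_s(p_r),\qquad\tau_K=\inf\{s:D_s\ge K\}.
\]
The supremum is attained and $D$ is continuous, because $\{p_r:r\ge1\}\cup\{0\}$ is compact in $C_0(\R^d)$. Let $Y^n_t$ be the value of $M^{n,t}$ at time $(\tau_K\vee2^n)\wedge2^{n+2}$. By \eqref{Mbracket}, Lemma \ref{lem:T}(ii) and \eqref{metric}, the bracket of $M^{n,t}-M^{n,t'}$ at that time is at most $CK\rho_n(t,t')^2$. The exponential inequality and Lemma \ref{lem:chain} give
\begin{equation}\label{chained}
\PP\Big(\sup_{t\in I_n}|Y^n_t|>C\sqrt K(\beta_n+x\sigma_n)\Big)\le e^{-x^2/2}\qquad(x\ge1),
\end{equation}
with $C$ independent of $K$ and $n$.

\emph{Step 2. $D$ is almost surely bounded.} Take $f=p_1$ and $K>3^\kappa\vartheta$. Then $\tau_K>3$, since $D_s\le\vartheta s^\kappa$. Suppose that $\tau_K\in(3\cdot2^{n-1},3\cdot2^n]$, where $n\ge1$. For some $r\ge1$,
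\[
\vartheta r^{-\kappa}\ge X_{\tau_K}(p_r)=K\tau_K^{-\kappa}\ge K3^{-\kappa}2^{-n\kappa}.
\]
So $r<2^n$, and $t=\tau_K+r-1$ belongs to $I_n$. As $t-2^n\ge2^{n-1}$,
\[
Y^n_t=2^{n\kappa}\big[X_{\tau_K}(p_r)-X_{2^n}(p_{1+t-2^n})\big]\ge3^{-\kappa}K-2^\kappa\vartheta .
\]
The sequences $\beta_n$ and $\sigma_n$ are bounded, by \eqref{L2}. Hence, for large $K$, \eqref{chained} gives
\[
\PP(\tau_K<\infty)\le\sum_{n\ge1}e^{-cK/\sigma_n^2},
\]
with $c$ independent of $K$. This tends to zero as $K\to\infty$, by \eqref{L2} and dominated convergence. Thus $D^*=\sup_sD_s<\infty$ a.s.

\emph{Step 3. Smooth test functions.} Let $f\in C_c^\infty(\R^d)$. By \eqref{chained}, \eqref{L2} and the Borel-Cantelli lemma, $\sup_t|Y^n_t|\to0$ a.s.\ for each $K$. With Step 2, this gives
\begin{equation}\label{Mzero}
\sup_{t\in I_n}2^{n\kappa}\big|X_t(f)-X_{2^n}(T_{t-2^n}f)\big|\to0\quad\text{a.s.}
\end{equation}
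Write $t=u2^n$ with $u\in[2,4]$. Uniformly in $x\in\R^d$ and in $u$,
\[
2^{n\kappa}T_{t-2^n}f(2^{n/\alpha}x)=\int p_{u-1}(x-2^{-n/\alpha}y)f(y)\,\dd y\to\lambda(f)p_{u-1}(x).
\]
The family $\{p_{u-1}:2\le u\le4\}$ is compact in $C_0(\R^d)$. So Proposition \ref{prop:Gsuff} shows that, almost surely and uniformly in $u$,
\[
2^{n\kappa}X_{2^n}(T_{t-2^n}f)\to\lambda(f)\lambda(p_1p_{u-1})=\vartheta\lambda(f)u^{-\kappa}.
\]
Together with \eqref{Mzero}, this proves \eqref{SLLN} for $f$.

\emph{Step 4. General test functions.} Applying Step 3 to a suitable countable subset of $C_c^\infty(\R^d)$ gives almost sure vague convergence. Since $p_{R^\alpha}\gtrsim R^{-d}$ on $B_R$, we have $t^\kappa X_t(B_R)\lesssim D^*\lambda(B_R)$ for all $t$ and all $R\ge1$. If $F$ is integrable and radially nonincreasing, \eqref{layer} yields
\[
\sup_tt^\kappa X_t(F\one_{B_R^c})\lesssim D^*\lambda(F\wedge F(R))\to0\qquad(R\to\infty).
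\]
Hence \eqref{SLLN} holds, on one event of probability one, for every such $F$ and every continuous $f$ with $|f|\le F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Let $\Omega_\infty$ be the event that $t^\kappa X_t\to\vartheta\lambda$ vaguely, and assume that $\PP(\Omega_\infty)>0$. We must prove \eqref{G} and \eqref{L}. Let $f,c_1,R_1,\eta$ be as in Lemma \ref{lem:bump}.

By Lemma \ref{lem:tight} and Hunt's lemma, for each $\delta$ there is $R$ such that, a.s.\ on $\Omega_\infty$, only finitely many $E(2^n;R,\delta)$ occur. Proposition \ref{prop:Gnec} gives \eqref{G}. Proposition \ref{prop:Wnec} gives \eqref{W}. It remains to prove \eqref{L2}.

\emph{Step 1. Convergence at intermediate scales.} We show that
\begin{equation}\label{meso}
\lim_{s\to\infty}\ \sup_{s\le t\le4s}|N^t_s-\vartheta|=0\quad\text{a.s.\ on }\Omega_\infty .
\end{equation}
By \eqref{selfbound} and \eqref{Veta}, there is a deterministic $\eps(s)\to0$ such that $\EE[(N^t_t-N^t_s)^2\mid\cF_s]\le\eps(s)N^t_s$ for $s\le t\le4s$. Put
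\[
z_s=\EE\Big[\sup_{t\ge s}|N^t_t-\vartheta|\wedge1\,\Big|\,\cF_s\Big].
\]
Where $z_s<1/4$, each of the events $\{|N^t_t-N^t_s|\le2(\eps(s)N^t_s)^{1/2}\}$ and $\{|N^t_t-\vartheta|\le4z_s\}$ has conditional probability at least $3/4$. They therefore intersect, and
\[
|N^t_s-\vartheta|\le4z_s+2(\eps(s)N^t_s)^{1/2}.
\]
By Hunt's lemma, $z_s\to0$ along the rationals, a.s.\ on $\Omega_\infty$. This proves \eqref{meso} for rational $s,t$, and continuity gives the rest.

In Steps 2 and 3, the assertions hold a.s.\ on $\Omega_\infty$ for all $s$ beyond a random time. The constants are deterministic.

\emph{Step 2. The mass of balls.} By \eqref{meso}, $X_s(T_uf)\asymp s^{-\kappa}$ for $0\le u\le3s$. Lemma \ref{lem:bump} then gives $X_s(B_R)\lesssim s^{-\kappa}R^d$ for $\eta\le R\le\eta(1+3s)^{1/\alpha}$. For larger $R$ the same bound holds because $X_s$ has mass one.

Put $a=1+u$ and let $L\ge2^{1/\alpha}$. By Lemma \ref{lem:T}(i) and \eqref{layer}, the part of $X_s(T_uf)$ coming from outside $B_{La^{1/\alpha}}$ is at most $Cs^{-\kappa}\lambda(p_1\wedge p_1(L))$, with $C$ independent of $L$. Fix $L$ so large that this is at most half of the lower bound on $X_s(T_uf)$. Since $T_uf\lesssim a^{-\kappa}$, we get $X_s(B_{La^{1/\alpha}})\gtrsim(a/s)^\kappa$ for $1\le a\le3s$. Vague convergence also gives $X_s(B_\eta)\gtrsim s^{-\kappa}$. Together these yield
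\begin{equation}\label{balls}
X_s(B_R)\gtrsim s^{-\kappa}R^d\qquad\text{for }\eta\le R\le(4s)^{1/\alpha}.
\end{equation}

\emph{Step 3. A lower bound on the brackets.} Let $O_s=\{y:|y|\ge R_1(4s)^{1/\alpha}\}$. By \eqref{G} and Proposition \ref{prop:Gsuff}, $X_s(O_s)\gtrsim1$. Let $s,t,t'\in I_n$ with $s<t\le t'$, so that $1\le a\le b\le4s$. For $|x|\le\eta a^{1/\alpha}$ and $y\in O_s$, Lemma \ref{lem:bump} gives
\[
h_{s,t,t'}(x)-h_{s,t,t'}(y)\ge c_1\int_a^br^{-\kappa-1}\dd r\gtrsim a^{-\kappa}(1-a/b).
\]
If instead $t\le s<t'$, it gives $|h_{s,t,t'}(x)-h_{s,t,t'}(y)|\ge c_1b^{-\kappa}$ for $|x|\le\eta b^{1/\alpha}$ and $y\in O_s$. Now use \eqref{balls} and the identity $\Var_\nu(h)=\frac12\iint(h(x)-h(y))^2\nu(\dd x)\nu(\dd y)$. In both cases,
\begin{equation}\label{varlow}
\Var_{X_s}(h_{s,t,t'})\gtrsim s^{-\kappa}q(s,t,t').
\end{equation}

\emph{Step 4. Comparison with $\Gamma_n$.} Fix $\delta>0$. Let $E_n\in\cF_{2^{n+2}}$ be the event that, on $I_n$ and for all $t,t'\in I_n$,
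\[
|M^{n,t}|\le\delta\quad\text{and}\quad\dd\langle M^{n,t}-M^{n,t'}\rangle\ge c_0^2\,\dd\langle\Gamma^{n,t}-\Gamma^{n,t'}\rangle .
\]
The brackets here are defined pathwise by \eqref{Mbracket}. By \eqref{meso}, \eqref{varlow} and \eqref{Gbracket}, there is $c_0>0$, independent of $\delta$, such that a.s.\ on $\Omega_\infty$ the event $E_n$ occurs for all large $n$.

Apply Lemma \ref{lem:SF} to finite sets of indices $t$ increasing to a dense subset of $I_n$. This gives $\PP(E_n)c_0\beta_n\le\delta$. Hence $\limsup_n\beta_n\le\delta/(c_0\PP(\Omega_\infty))$. As $\delta$ is arbitrary, $\beta_n\to0$.

Next choose $t_n\in I_n$ with $\EE\,\Gamma_n(t_n)^2=\sigma_n^2$. By the Dambis-Dubins-Schwarz theorem, $M^{n,t_n}=\mathsf B(\langle M^{n,t_n}\rangle)$ for a Brownian motion $\mathsf B$ independent of $\cF_{2^n}$, on an extension of the probability space. On $E_n$ the bracket reaches $c_0^2\sigma_n^2$, so $|\mathsf B(c_0^2\sigma_n^2)|\le\delta$. Therefore
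\[
\PP(E_n^c\mid\cF_{2^n})\ge\PP\big(|\mathsf B(c_0^2\sigma_n^2)|>\delta\big)\gtrsim e^{-\delta^2/(c_0^2\sigma_n^2)}.
\]
If the right sides had infinite sum, the same would be true along the even or the odd integers. By L\'evy's Borel-Cantelli lemma, infinitely many $E_n^c$ would then occur a.s., contradicting $\PP(\Omega_\infty)>0$. Since $\delta$ is arbitrary, \eqref{L2} follows.
\end{proof}

\section{Explicit criteria for the sampling rate}\label{sec:explicit}

It remains to evaluate \eqref{G} and \eqref{L}. We begin with two observations. First, since $\sum_ke^{-\eps\omega_k}<\infty$, finitely many values of $m$ do not affect \eqref{G}, and
\begin{equation}\label{easyG}
G(2^m,\infty)=o(1/m)\quad\text{implies}\quad\eqref{G}.
\end{equation}
Second, define the increasing function
\[
F_n(t)=2^{n\kappa}\int_{2^n}^t\big(2-(1+t-s)^{-\kappa}\big)g(s)\,\dd s,\qquad t\in I_n .
\]
We have $a^{-\kappa}(1-a/b)^2\lesssim a^{-\kappa}-b^{-\kappa}$ and $b^{-\kappa}\le2-b^{-\kappa}$ for $1\le a\le b$. So \eqref{metric} gives $\rho_n(t,t')^2\lesssim|F_n(t')-F_n(t)|$. The Sudakov-Fernique inequality, applied with a Brownian motion run on the clock $F_n$, yields
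\begin{equation}\label{clock}
\EE\sup_{[t,t']}\Gamma_n\lesssim\big(F_n(t')-F_n(t)\big)^{1/2}\qquad\text{for }[t,t']\subset I_n .
\end{equation}

\subsection{General sampling rates}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\textup{(a)}]
If $\int s^\kappa g(s)\dd s<\infty$, then $G(2^m,\infty)\lesssim2^{-m\kappa}$, and \eqref{G} follows from \eqref{easyG}. Moreover
\[
\beta_n^2+\sigma_n^2\lesssim F_n(2^{n+2})\lesssim\int_{I_n}s^\kappa g(s)\,\dd s ,
\]
which is summable in $n$. This gives \eqref{L2}.

Given $\chi$, choose $t_1\ge2$ and $t_{i+1}\ge t_i+2$ with $\chi(t_i)<2^{-i}t_i^\kappa$. Let $g_i\ge0$ be continuous, with integral $t_i^{-\kappa}$, and supported in a subinterval of $[t_i-1,t_i]$ on which $\chi<2^{-i}t_i^\kappa$. Put
\[
g(s)=\frac{e^{-s}}{1+\chi(s)}+\sum_ig_i(s).
\]
Then $\int\chi g<\infty$, but $V_{t_i}[t_i/2,t_i]\ge2^{-\kappa}$. By Theorem \ref{thm:weak}, even convergence in probability fails.
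\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\textup{(b)}]
Let $\kappa>1$ and $v_j=j^\kappa G(j,j+1)$.

Assume \eqref{L}. For an integer $j$ with $[j,j+1]\subset I_n$, the conditional variance of $\Gamma_n(j+1)$ given $W$ up to time $j$ is at least $16^{-\kappa}v_j$. Whatever the conditional mean, the conditional probability that $|\Gamma_n(j+1)|>\eps$ is then at least $ce^{-C\eps^2/v_j}$, with $c,C$ independent of $\eps$. Thus
\[
\PP\Big(\sup_{I_n}|\Gamma_n|>\eps\Big)\ge1-\exp\Big\{-c\sum_{2^n\le j<2^{n+2}}e^{-C\eps^2/v_j}\Big\}.
\]
The left side is summable in $n$ for every $\eps$, and \eqref{high} follows.

Conversely, assume \eqref{high}. Then $(v_j)$ is bounded, so $G(2^m,\infty)\lesssim2^{-m(\kappa-1)}$ and \eqref{G} holds. Put
\[
\bar v_j=\sum_{i=1}^jv_i(1+j-i)^{-\kappa}.
\]
If $[j,j+1]\subset I_n$, then $F_n(j+1)-F_n(j)\lesssim\bar v_j$, and $\EE\,\Gamma_n(t)^2\lesssim\bar v_j$ for $t\in[j,j+1]$. By \eqref{clock} and the Borell-TIS inequality,
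\[
\PP\Big(\sup_{[j,j+1]}|\Gamma_n|>\eps\Big)\le Ce^{-c\eps^2/\bar v_j}.
\]
With $\gamma=(\kappa-1)/2$ we have $\bar v_j\le C\max_{i\le j}v_i(1+j-i)^{-\gamma}$. Since $(v_i)$ is bounded, for every $\eps>0$
\[
\sum_je^{-\eps/\bar v_j}\le\sum_i\sum_{l\ge1}e^{-\eps l^\gamma/(Cv_i)}\lesssim\sum_ie^{-\eps/(Cv_i)}<\infty .
\]
Each unit interval lies in at most two of the $I_n$, so \eqref{L} holds.
\end{proof}

\subsection{Growing populations}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\textup{(c)}]
Under either hypothesis, $g$ is eventually nonincreasing. We consider only large times.

\emph{High dimension, $d>\alpha$.} If $\phi/\phi_*\to\infty$, then $v_j=o(1/\log j)$ and \eqref{high} holds. Otherwise there is $L$ such that $\phi(t)\le Lt^\kappa\log t$ for arbitrarily large $t$. For such $t$ and $t/2\le j\le t-1$, we have $1/v_j\le2^\kappa L\log t$. The series in \eqref{high} is then at least $\frac14t^{1-\eps2^\kappa L}$, so it diverges for small $\eps$.

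In the remaining cases, put $H(x)=\int_0^x(1+u)^{-\kappa}\dd u$. Splitting the integral at $u=x$ shows that
\[
\int_0^\infty(1+u)^{-\kappa}\Big(\frac x{1+u+x}\Big)^2\dd u\le H(x)+x^2(1+x)^{-\kappa-1}\le2H(x).
\]
Hence \eqref{metric} gives
\begin{equation}\label{monometric}
2^{n\kappa}g(2^{n+2})H(|t-t'|)\lesssim\rho_n(t,t')^2\lesssim2^{n\kappa}g(2^n)H(|t-t'|).
\end{equation}

\emph{Critical dimension, $d=\alpha$.} Here $H(x)=\log(1+x)$. In the metric $H(|t-t'|)^{1/2}$, the interval $I_n$ has diameter $O(\sqrt n)$ and is covered by at most $1+2^{n+2}r^{-2}$ balls of radius $r$. It also contains at least $2^{n/2}$ points at mutual distance at least $c\sqrt n$. Dudley's bound and Sudakov's minoration give
\[
n^22^ng(2^{n+2})\lesssim\beta_n^2\lesssim n^22^ng(2^n),\qquad\text{and also}\qquad\sigma_n^2\lesssim n2^ng(2^n).
\]
So $\beta_n\to0$ if and only if $\phi(t)/(t\log^2t)\to\infty$. When this holds, $\sigma_n^2=o(1/n)$ and $G(2^m,\infty)=o(1/m)$. Both \eqref{L2} and \eqref{G} follow.

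\emph{Low dimension, $d=1<\alpha$.} Here $H(x)\lesssim x^{1-\kappa}$. By \eqref{monometric} and Dudley's bound,
\[
\beta_n^2+\sigma_n^2\lesssim2^ng(2^n)\le2G_{n-1,1}.
\]
The terms with $k=1$ in \eqref{G} therefore imply \eqref{L2}. So the strong law is equivalent to \eqref{G}.

Put $\psi_n=2^{-n}\phi(2^n)$ and $\Theta(y)=\min_{k\ge1}(\omega_k+y/k)$. Since $\phi(t)/t$ is nondecreasing,
\[
\frac{\psi_m}k\le\frac1{G_{m,k}}\le\frac{2\psi_{m+k}}k .
\]
The general term of \eqref{G} is thus at most $\exp\{-\frac\eps2(\omega_k+\Theta(\psi_m))\}$. Hence \eqref{G} holds if $\Theta(\psi_n)/\log n\to\infty$.

Suppose instead that $\Theta(\psi_n)\le L\log n$ for infinitely many $n$. For such $n$, let $k$ attain the minimum in $\Theta(\psi_n)$, so that $k\le L\log n$. Each term of \eqref{G} with this $k$ and $n/2\le m\le n-k$ is at least $n^{-2\eps L}$. For large $n$ there are at least $n/4$ such terms, so the series diverges when $\eps<1/(2L)$.

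Thus \eqref{G} is equivalent to $\Theta(\psi_n)/\log n\to\infty$. As $y\to\infty$, we have $\Theta(y)\asymp\sqrt y$ if $\alpha<2$, and $\Theta(y)\asymp y/\log y$ if $\alpha=2$. The condition becomes $\psi_n/(\log n)^2\to\infty$ in the first case and $\psi_n/(\log n\,\log\log n)\to\infty$ in the second. By monotonicity, each is equivalent to $\phi(t)/\phi_*(t)\to\infty$.
\end{proof}

\end{document}
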